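\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Sone}{{\mathbb{S}^1}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mD}{\mathfrak{D}}

\title{A short convergence proof for inverse transport\\
with isotropic time-harmonic sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bal and Monard proved that the low frequencies of a small, merely bounded
scattering coefficient in a disk can be reconstructed by a fixed point iteration
from isotropic sources and angularly averaged measurements, provided that the
modulation frequency $\omega$ is large. We give a short proof of their theorem.
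It consists in integrating over the source position with the detector held
fixed. The stationary point is then explicit, and one formula covers all orders
of scattering. The contraction constant obtained in this way is
$O(\omega^{-1/2})$, where the original proof gave $O(\omega^{-1/2}\log\omega)$.
\end{abstract}

\section{Introduction}

When neither the sources nor the detectors resolve directions, recovering the
scattering coefficient $k$ of a stationary transport equation is a severely
ill-posed problem \cite{BLM}. Modulating the source at a frequency $\omega$
improves matters, as was seen numerically in \cite{RBH}. An explanation is that
the scattered part of the data is given to leading order by a weighted X-ray
transform of $k$, both for short times \cite{BJ} and for large $\omega$
\cite{BJLM}. On this basis, Bal and Monard \cite{BM} introduced a regularized
inversion formula in the disk, followed by an iteration that corrects for the
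neglected terms. Their main result \cite[Theorem 2.4]{BM} is that the iteration
converges for large $\omega$, with no smoothness assumption on $k$.

The proof in \cite{BM}, which is the only one we know of, has two separate parts.
Single scattering is handled by expanding the symbol of a pseudodifferential
operator. Multiple scattering leads to an oscillatory integral over the lines
joining source and detector, whose phase degenerates when the first and last
collision points merge. Stationary phase is applied there among parallel lines.
The stationary line is known only implicitly, and controlling the reduced phase
takes a computation of the Hessian, a bound on third derivatives and a case
analysis.

We replace the parallel lines by the lines through a fixed detector $x_c$. If $x$
and $z$ are the first and last collision points, the stationary line is then the
one through $x$, whatever the position of $z$. The stationary phase computation
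is therefore the same for all orders of scattering, and it does not degenerate.
For single scattering it produces the kernel of the low-pass filter directly. For
multiple scattering it leaves an integral in one variable with the explicit phase
$|x_c-x|-|x_c-z|$, which is estimated by one integration by parts.

Several ingredients are borrowed. The fixed point argument and the summation over
orders of scattering come from \cite{BM}, as does the plan of making the phase
quadratic in one variable before estimating in the other. The last estimate is
the classical splitting argument of van der Corput \cite[Chapter VIII]{St}. Ray
angles at the scattering point are customary variables in seismic migration
\cite{MOB}, and phases that are differences of travel times are familiar from
imaging by cross correlations \cite{GP}. No estimate from these works is assumed
below.

Section \ref{sec:statement} describes the algorithm and states the theorem.
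Section \ref{sec:setup} writes the data and the inversion operator as integrals,
and section \ref{sec:proof} contains the proof.

\section{Statement of the main result}\label{sec:statement}

We work in the open disk $B_r\subset\Rm^2$ of radius $r$ centered at the origin,
with outer unit normal $\nu$ and arclength $d\mu$ on $\partial B_r$. We write
$\hat x=x/|x|$ for a vector $x$, $\hat\theta=(\cos\theta,\sin\theta)$ for an angle
$\theta$, and $\perp$ for the rotation by $\pi/2$. By convention,
$\sqrt i=e^{i\pi/4}$. An isotropic source at $x_0\in\partial B_r$ creates the
density $u$ that solves
\begin{equation}\label{eq:transport}
\begin{aligned}
v\cdot\nabla u+(\sigma(x)+i\omega)u&=k(x)\int_\Sone\phi(v',v)u(x,v')\,dv',
 &&(x,v)\in B_r\times\Sone,\\
u(x,v)&=\delta_{x_0}(x), &&x\in\partial B_r,\ v\cdot\nu_x<0,
\end{aligned}
\end{equation}
where $\delta_{x_0}$ is the Dirac mass relative to $d\mu$. A detector at
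$x_c\in\partial B_r$ records
\begin{equation}\label{eq:meas}
\int_{v\cdot\nu_{x_c}>0}u(x_c,v)\,v\cdot\nu_{x_c}\,dv
=\sum_{m\ge0}T_m^\omega[k](x_0,x_c),
\end{equation}
where $T_m^\omega$ is the contribution of the particles that scatter $m$ times,
see \eqref{eq:Tm}. The attenuation $\sigma$ and the phase function $\phi$ are
known. Hence so is $T_0^\omega$, and the data are
$\mD^\omega[k]:=\sum_{m\ge1}T_m^\omega[k]$.

\begin{hypothesis}\label{hyp}
The coefficient $k$ is bounded, measurable and supported in
$Y:=\overline{B_{r-2D}}$, where $0<2D<r$. The real function
$\sigma\in\mC^2(B_r)$ has finite $\mC^2$ norm. The function
$\phi\in\mC^2(\Sone\times\Sone)$ satisfies $\phi(v,v)\ne0$ for all $v$.
\end{hypothesis}

The conditions on $\phi$ are tacit in \cite{BM}, where the inversion divides by
$\phi(v,v)$ and amplitudes containing $\phi$ are differentiated three times. We
set $\rho(x):=(r^2-|x|^2)^{-1/2}$ and
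\[
E(x,z):=\exp\Big(-|x-z|\int_0^1\sigma(x+t(z-x))\,dt\Big),\qquad
\ell:=\|\phi\|_\infty\sup_{x\in Y}\int_Y\frac{E(x,z)}{|x-z|}\,dz.
\]

Here is the algorithm of \cite{BM}. Fix a bandwidth $b>0$ and a measurable filter
$\hat\Phi:[0,\infty)\to[0,1]$ supported in $[0,1]$. The associated kernels of
filtered backprojection \cite{Na} are
\begin{equation}\label{eq:filters}
w_b(s):=\frac1{8\pi^2}\int_\Rm e^{is\xi}|\xi|\,\hat\Phi\Big(\frac{|\xi|}b\Big)\,d\xi,
\qquad
W_b(x):=\int_0^{2\pi}w_b(x\cdot\hat\theta^\perp)\,d\theta .
\end{equation}
The map $f\mapsto f_b:=W_b\star f$ is the Fourier multiplier $\hat\Phi(|\xi|/b)$.
Parameterize the pairs $x_0\ne x_c$ by $(s,\alpha)\in(-r,r)\times[0,2\pi)$ through
\[
x_0=s\hat\alpha^\perp-\sqrt{r^2-s^2}\,\hat\alpha,\qquad
x_c=s\hat\alpha^\perp+\sqrt{r^2-s^2}\,\hat\alpha,
\]
and let $d:=|x_c-x_0|$ and $e_0:=\widehat{x_c-x_0}=\hat\alpha$. Let $\chi(s)$ be
a smooth cutoff, equal to $1$ for $|s|\le r-2D$ and to $0$ for $|s|\ge r-D$. The
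inversion operator, called $\widetilde{T_1^\omega}^{-1,b}$ in \cite{BM}, acts on
functions $F(x_0,x_c)$ by
\begin{equation}\label{eq:Q}
\begin{aligned}
QF(y)&:=\sqrt\omega\int_0^{2\pi}\!\!\int_{-r}^r w_b(y\cdot\hat\alpha^\perp-s)\,\chi(s)\,
 \frac{F(x_0,x_c)}{A^\omega(x_0,x_c)}\,ds\,d\alpha,\\
A^\omega(x_0,x_c)&:=e^{-i\omega d}\sqrt{\frac{2\pi}{id}}\;E(x_0,x_c)\,
 |\nu_{x_0}\cdot e_0|\,|\nu_{x_c}\cdot e_0|\,\phi(e_0,e_0).
\end{aligned}
\end{equation}
The unknown to be reconstructed is $k\rho$. For a complex-valued
$f\in L^\infty(Y)$, extended by zero, we define the error operator
$R:=R_1+R_2$ by restricting to $Y$ the functions
\[
R_1[f]:=QT_1^\omega[f/\rho]-f_b,\qquad R_2[f]:=\sum_{m\ge2}QT_m^\omega[f/\rho].
\]
Thus $Q\mD^\omega[k]=[k\rho]_b+R[k\rho]$ on $Y$, and the iteration reads
\begin{equation}\label{eq:scheme}
k_0=Q\mD^\omega[k],\qquad k_{n+1}=G(k_n):=Q\mD^\omega[k]-R[k_n].
\end{equation}
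The norms of the iterates and of the errors are taken in $L^\infty(Y)$.

\begin{theorem}[Iterative improvement]\label{thm:main}
Assume hypothesis \ref{hyp} and $W_1\in L^1(\Rm^2)$. Choose any $0<K_1\le K_0$
with $r\ell K_0<1$ and $\|W_1\|_{L^1}K_1<K_0$. For every $b>0$ there is
$\omega_0>1$ with the following property. If $\omega\ge\omega_0$ and
$\|k\rho\|_\infty\le K_1$, then the sequence \eqref{eq:scheme} converges in
$L^\infty(Y)$ to a limit $k^\star$ with $\|k^\star\|_\infty\le K_0$, and
\begin{equation}\label{eq:error}
\|k^\star-[k\rho]_b\|_\infty\le\frac{c_1}{1-c_1}\,\|k\rho-[k\rho]_b\|_\infty .
\end{equation}
Here $c_1\in(0,1)$ is given, with $C_1,C_2$ independent of $b$, $\omega$ and $k$, by
\begin{equation}\label{eq:c1}
c_1=C_1\frac{b^2+b^4}{\omega}+C_2\frac{b^2+b^3}{\sqrt\omega}.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.4]{BM} together with its rate. The constant found
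there, for fixed $b$ and large $\omega$, is
$C_1(b^2+b^5)\omega^{-1}+C_2b^3\omega^{-1/2}\log(\omega/b)$. One always has
$b^2+b^4\le2(b^2+b^5)$, and $b^2+b^3\le2b^3\log(\omega/b)$ as soon as
$\log(\omega/b)\ge\max(1,1/b)$.
\end{remark}

\begin{remark}
In \cite{BM}, $R$ is introduced as a function of $k$ and is then regarded as a
function of $k\rho$ in the proof of \eqref{eq:error}. We use the second convention
throughout, which explains the factor $r=\sup(1/\rho)$ in the condition on $K_0$.
Once $K_1$ is chosen, the conclusion of course remains true for any larger $K_0$.
\end{remark}

\paragraph{Roadmap of the proof.}
Lemma \ref{lem:chord} evaluates $Q$, up to $O(\omega^{-1})$, on the contribution
of the particles whose first collision occurs at a given point. It asks for no
derivative in the detector position, so the remainder of the path can be put in
the amplitude even though it oscillates. The bounds on $R_1$ and $R_2$
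(propositions \ref{prop:single} and \ref{prop:multiple}) are both deduced from it,
and they make $G$ a contraction.

\section{Forward transport and setup for inversion}\label{sec:setup}

From now on, $C$ denotes constants that depend only on $r$, $D$, $\chi$, $\sigma$,
$\phi$ and $K_0$. The function $E$ is symmetric and bounded above and below by
positive constants. Differentiating under the integral shows that it is $\mC^2$,
with bounded derivatives, as long as $x,z\in\overline{B_r}$ remain at least a fixed
distance apart. From \eqref{eq:filters} we also have
\begin{equation}\label{eq:wbounds}
\|w_b^{(j)}\|_{L^\infty(\Rm)}\le b^{2+j}\quad(j\ge0),\qquad
\|W_b\|_{L^1}=\|W_1\|_{L^1}.
\end{equation}

\subsection{The scattering series}

The distance from $x$ to $\partial B_r$ in the direction $v$ is
$\tau(x,v)=-x\cdot v+\sqrt{(x\cdot v)^2+r^2-|x|^2}$. It is smooth on
$Y\times\Sone$, and
\begin{equation}\label{eq:power}
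\tau(x,v)\,\tau(x,-v)=\rho(x)^{-2}.
\end{equation}
For $x\in Y$, the exit point $p=p_x(\theta):=x+\tau(x,\hat\theta)\hat\theta$ runs
counterclockwise through $\partial B_r$, with
\begin{equation}\label{eq:angle}
d\theta=N(x,p)\,d\mu(p),\qquad N(x,p):=\frac{\nu_p\cdot(p-x)}{|p-x|^2}.
\end{equation}
The function $N$ is smooth and positive on the compact set $Y\times\partial B_r$.

The integral form of \eqref{eq:transport} is, with $\tau=\tau(x,-v)$,
\begin{align*}
u(x,v)={}&e^{-i\omega\tau}E(x-\tau v,x)\,\delta_{x_0}(x-\tau v)\\
&+\int_0^\tau e^{-i\omega t}E(x-tv,x)\,k(x-tv)\int_\Sone\phi(v',v)u(x-tv,v')\,dv'\,dt.
\end{align*}
We iterate this equation and insert the result in \eqref{eq:meas}. Each pair
$(t,v)$ gives polar coordinates for the preceding collision point, and the
direction of the first leg is integrated against $\delta_{x_0}$ by means of
\eqref{eq:angle}. With
\[
H(x,p):=e^{-i\omega|x-p|}E(x,p)N(x,p),\qquad
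L(x,z):=e^{-i\omega|x-z|}\frac{E(x,z)}{|x-z|},
\]
this gives the usual formula: for $m\ge1$,
\begin{equation}\label{eq:Tm}
T_m^\omega[k]=\int_{Y^m}H(x_1,x_0)H(x_m,x_c)\prod_{j=1}^{m-1}L(x_j,x_{j+1})
\prod_{j=1}^m k(x_j)\phi(v_{j-1},v_j)\,dx_1\cdots dx_m,
\end{equation}
where $v_j:=\widehat{x_{j+1}-x_j}$ and $x_{m+1}:=x_c$. The integral of the
absolute value is at most $C\ell^{m-1}\|k\|_\infty^m$. The series therefore
converges absolutely and uniformly when $k=f/\rho$ with $\|f\|_\infty\le K_0$.
Since $Q$ has a bounded kernel, it may be applied under the sum and under the
integrals.

\subsection{The inversion operator in boundary variables}

Put $s=r\sin\gamma$ with $|\gamma|<\pi/2$. The polar angles of $x_c$ and $x_0$ are
$\alpha+\gamma$ and $\alpha+\pi-\gamma$, so that
$d\mu(x_0)\,d\mu(x_c)=2r^2\,d\gamma\,d\alpha$. Since $d=2r\cos\gamma$ and
$|\nu_{x_0}\cdot e_0|=|\nu_{x_c}\cdot e_0|=\cos\gamma$, we get
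$ds\,d\alpha=d^{-1}|\nu_{x_0}\cdot e_0||\nu_{x_c}\cdot e_0|\,d\mu(x_0)\,d\mu(x_c)$.
Using also $s=x_c\cdot e_0^\perp$, we rewrite \eqref{eq:Q} as
\begin{equation}\label{eq:Qbdry}
QF(y)=\sqrt{\frac{i\omega}{2\pi}}\iint e^{i\omega d}\,
\frac{\chi(s)\,w_b((y-x_c)\cdot e_0^\perp)}{\sqrt d\,E(x_0,x_c)\,\phi(e_0,e_0)}\,
F(x_0,x_c)\,d\mu(x_0)\,d\mu(x_c).
\end{equation}

\section{Proof of theorem \ref{thm:main}}\label{sec:proof}

\subsection{Auxiliary lemmas}

The first lemma is a classical form of stationary phase. We include the proof
because only two derivatives of $\sigma$ are available.

\begin{lemma}\label{lem:fresnel}
For $h\in\mC^2(\Rm)$ with compact support and $\omega>0$,
\[
\Big|\sqrt{\frac{i\omega}{2\pi}}\int_\Rm e^{-i\omega\eta^2/2}h(\eta)\,d\eta-h(0)\Big|
\le\frac C\omega\,\|h''\|_{L^\infty(\Rm)}.
\]
\end{lemma}

\begin{proof}
Let $\mF h(\xi)=\int e^{-i\eta\xi}h(\eta)\,d\eta$ and
$M(\xi):=(1-e^{i\xi^2/2})/\xi^2$. The function $M$ is smooth, with
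$M=O(|\xi|^{-2})$ and $M'=O(|\xi|^{-1})$ at infinity. Hence
$(1+|\eta|)\mF M(\eta)\in L^2$, and $\mF M\in L^1$ by the Cauchy--Schwarz
inequality. Since $\mF h\in L^1$, the formula for the Fourier transform of a
Gaussian shows that the difference to be estimated equals
\begin{align*}
\frac1{2\pi}\int_\Rm\big(e^{i\xi^2/(2\omega)}-1\big)\mF h(\xi)\,d\xi
&=\frac1{2\pi\omega}\int_\Rm M\Big(\frac\xi{\sqrt\omega}\Big)\mF[h''](\xi)\,d\xi\\
&=\frac1{2\pi\omega}\int_\Rm\mF M(\eta)\,h''\Big(\frac\eta{\sqrt\omega}\Big)\,d\eta.
\qedhere
\end{align*}
\end{proof}

The second lemma reduces $Q$ to an integral over the chords through one point.

\begin{lemma}\label{lem:chord}
Let $x,y\in Y$ and $F(x_0,x_c)=H(x,x_0)H(x,x_c)\,a(x_0,x_c)$, where $a$ and its
first two derivatives in $x_0$ are continuous on $(\partial B_r)^2$. The function
$a$ may depend on $\omega$. Then
\[
QF(y)=\rho(x)\int_0^{2\pi}w_b((y-x)\cdot\hat\theta^\perp)\,
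\frac{a(p_x(\theta+\pi),p_x(\theta))}{\phi(\hat\theta,\hat\theta)}\,d\theta+\varepsilon,
\]
where
$|\varepsilon|\le C(b^2+b^4)\,\omega^{-1}\sup_{x_c}\|a(\cdot,x_c)\|_{\mC^2}$.
\end{lemma}

\begin{proof}
In \eqref{eq:Qbdry}, substitute $x_c=p_x(\theta)$ and $x_0=p_x(\theta+\pi+\psi)$,
where $\psi\in(-\pi,\pi)$ is the angle of deflection at $x$. Let
$\tau_0=|x_0-x|$ and $\tau_c=|x_c-x|$. The factors $N$ are absorbed by
\eqref{eq:angle}, and
\begin{equation}\label{eq:angles}
QF(y)=\int_0^{2\pi}\sqrt{\frac{i\omega}{2\pi}}\int_{-\pi}^{\pi}
e^{-i\omega(\tau_0+\tau_c-d)}\,g\,d\psi\,d\theta,
\end{equation}
where
\[
g:=\chi(s)\,w_b((y-x_c)\cdot e_0^\perp)\,
\frac{E(x_0,x)E(x,x_c)}{E(x_0,x_c)}\,\frac{a(x_0,x_c)}{\sqrt d\,\phi(e_0,e_0)}.
\]
The law of cosines, $d^2=(\tau_0+\tau_c)^2-4\tau_0\tau_c\sin^2(\psi/2)$, exhibits
the phase as a square:
\[
\tau_0+\tau_c-d=\frac{\eta^2}2,\qquad
\eta:=\Big(\frac{8\tau_0\tau_c}{\tau_0+\tau_c+d}\Big)^{1/2}\sin\frac\psi2 .
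\]
The function $\eta$ is smooth in $(x,\theta,\psi)$ for $|\psi|<\pi$, since $d>0$
there.

We check that $\partial_\psi\eta>0$. At $\psi=0$ we have $d=\tau_0+\tau_c$, and
\eqref{eq:power} gives
\begin{equation}\label{eq:deta}
\partial_\psi\eta\,|_{\psi=0}=\sqrt{\frac{\tau_0\tau_c}d}=\frac1{\rho(x)\sqrt d}.
\end{equation}
For $0<|\psi|<\pi$, differentiation of the phase gives
$\eta\,\partial_\psi\eta=(\widehat{x_0-x}-\widehat{x_0-x_c})\cdot\partial_\psi x_0$.
The two unit vectors are distinct, because $x$ is not on the chord $[x_0,x_c]$.
Both have a positive component along $\nu_{x_0}$, so their tangential components
differ. As $\partial_\psi x_0$ is a nonzero tangent vector, $\partial_\psi\eta$
does not vanish, and it is positive by continuity.

We may thus take $\eta$ as the variable in the inner integral of
\eqref{eq:angles}. The new amplitude is $h(\eta):=g/\partial_\psi\eta$, extended
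by zero. Because of $\chi$, it vanishes unless $d\ge2\sqrt{rD}$. Since $d=0$ at
$\psi=\pm\pi$, this condition confines $(x,\hat\theta,\psi)$ to a fixed compact
subset of $Y\times\Sone\times(-\pi,\pi)$. On that set $\partial_\psi\eta$ is
bounded below, and $\eta$, $x_0$, $d$, $e_0$, $s$ have bounded derivatives of every
order. The chain rule and \eqref{eq:wbounds} then show that $h$ is $\mC^2$ with
compact support, and that
\[
\|h''\|_{L^\infty(\Rm)}\le C(b^2+b^4)\,\|a(\cdot,x_c)\|_{\mC^2}.
\]

At $\eta=0$ the chord passes through $x$. Therefore $e_0=\hat\theta$,
$s=x_c\cdot\hat\theta^\perp=x\cdot\hat\theta^\perp$, $\chi(s)=1$ and
$E(x_0,x)E(x,x_c)=E(x_0,x_c)$. With \eqref{eq:deta}, this gives
\[
h(0)=\rho(x)\,w_b((y-x)\cdot\hat\theta^\perp)\,
\frac{a(p_x(\theta+\pi),p_x(\theta))}{\phi(\hat\theta,\hat\theta)}.
\]
It remains to apply lemma \ref{lem:fresnel} and to integrate in $\theta$.
\end{proof}

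\subsection{Main outline and proof}

The theorem rests on two estimates, which are proved in the next subsections.

\begin{proposition}\label{prop:single}
For $\omega>0$ and $f\in L^\infty(Y)$, the linear operator $R_1$ satisfies
\[
\|R_1[f]\|_\infty\le C_1\frac{b^2+b^4}\omega\,\|f\|_\infty .
\]
\end{proposition}

\begin{proposition}\label{prop:multiple}
Let $r\ell K_0<1$. For $\omega\ge1+b^2$ and
$\|f\|_\infty,\|\tilde f\|_\infty\le K_0$,
\[
\|R_2[f]-R_2[\tilde f]\|_\infty\le C_2\frac{b^2+b^3}{\sqrt\omega}\,\|f-\tilde f\|_\infty .
\]
\end{proposition}

\begin{proof}[Proof of theorem \ref{thm:main}]
Choose $\omega_0\ge1+b^2$ so large that the constant \eqref{eq:c1} satisfies
$\|W_1\|_{L^1}K_1+2c_1K_0<K_0$ for $\omega\ge\omega_0$. In particular $c_1<1$. By
the two propositions, $R$ and $G$ are $c_1$-Lipschitz on the closed ball of radius
$K_0$ in $L^\infty(Y)$. This ball contains $k\rho$, so for each $f$ in it,
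\begin{equation}\label{eq:G}
\|G(f)-[k\rho]_b\|_\infty=\|R[k\rho]-R[f]\|_\infty\le c_1\|k\rho-f\|_\infty .
\end{equation}
Hence $\|G(f)\|_\infty\le\|W_1\|_{L^1}K_1+2c_1K_0<K_0$, and $G$ is a contraction of
the ball into itself. Since $k_0=G(0)$, the iterates converge to its fixed point
$k^\star$. Taking $f=k^\star$ in \eqref{eq:G}, we find
\[
\|k^\star-[k\rho]_b\|_\infty\le c_1\|k\rho-[k\rho]_b\|_\infty
+c_1\|k^\star-[k\rho]_b\|_\infty,
\]
which is \eqref{eq:error}.
\end{proof}

\subsection{Proof of proposition \ref{prop:single}}

Apply lemma \ref{lem:chord} with $a=\phi(\widehat{x-x_0},\widehat{x_c-x})$. Then
$a(p_x(\theta+\pi),p_x(\theta))=\phi(\hat\theta,\hat\theta)$, so the main term is
$\rho(x)W_b(y-x)$ by \eqref{eq:filters}. In view of \eqref{eq:Tm},
\[
QT_1^\omega[f/\rho](y)=\int_Y\big(\rho(x)W_b(y-x)+\varepsilon(x,y)\big)
\frac{f(x)}{\rho(x)}\,dx,\qquad|\varepsilon|\le C\frac{b^2+b^4}\omega .
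\]
The first term is $f_b(y)$, and the second one is $R_1[f](y)$. \qed

\subsection{Proof of proposition \ref{prop:multiple}}

In \eqref{eq:Tm}, the operator $Q$ acts only on the first and last legs of the
path. For $x,y,z\in Y$ and $v,v'\in\Sone$, we therefore set
\[
\beta(y,x,z,v,v'):=Q\big[H(x,x_0)H(z,x_c)\,\phi(\widehat{x-x_0},v)\,
\phi(v',\widehat{x_c-z})\big](y).
\]

\begin{proposition}\label{prop:beta}
For $\omega\ge1+b^2$ and $x\ne z$, we have
$|\beta|\le C(b^2+b^3)\,(\omega|x-z|)^{-1/2}$.
\end{proposition}

We prove this in section \ref{sec:beta}. For $m\ge2$, the function
$QT_m^\omega[f/\rho](y)$ equals
\[
\int_{Y^m}\beta(y,x_1,x_m,v_1,v_{m-1})\prod_{j=1}^{m-1}L(x_j,x_{j+1})
\prod_{j=2}^{m-1}\phi(v_{j-1},v_j)\prod_{j=1}^m\frac{f(x_j)}{\rho(x_j)}\,dx_1\cdots dx_m .
\]
When $f$ is replaced by $\tilde f$, the last product changes by at most
$mr^mK_0^{m-1}\|f-\tilde f\|_\infty$. We bound the other factors in absolute value
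and integrate first in $x_m$, using
\[
\int_Y\frac{dx_m}{|x_1-x_m|^{1/2}|x_{m-1}-x_m|}
\le\int_Y\big(|x_1-x_m|^{-3/2}+|x_{m-1}-x_m|^{-3/2}\big)\,dx_m\le C.
\]
The integrations in $x_{m-1},\dots,x_2$, each taken with one factor
$\|\phi\|_\infty$, contribute at most $\ell^{m-2}$, and the one in $x_1$
contributes the area of $Y$. Summing over $m$ yields
\[
\|R_2[f]-R_2[\tilde f]\|_\infty\le C\frac{b^2+b^3}{\sqrt\omega}\,
\|f-\tilde f\|_\infty\sum_{m\ge2}m\,(r\ell K_0)^{m-2},
\]
and the series converges. \qed

\subsection{Proof of proposition \ref{prop:beta}}\label{sec:beta}

Apply lemma \ref{lem:chord} with
\[
a=\phi(\widehat{x-x_0},v)\,\phi(v',\widehat{x_c-z})\,\frac{H(z,x_c)}{H(x,x_c)}.
\]
Only the first factor depends on $x_0$, so $\|a(\cdot,x_c)\|_{\mC^2}\le C$
uniformly in $\omega$. Since $\omega\ge1+b^2$ and $|x-z|\le2r$, the remainder
$\varepsilon$ satisfies the required bound. With $p=p_x(\theta)$ and
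$n=\widehat{p-z}$, the main term is
$I=\int_0^{2\pi}e^{i\omega S(\theta)}g(\theta)\,d\theta$, where now
\[
S:=|p-x|-|p-z|,\qquad
g:=\rho(x)\,w_b((y-x)\cdot\hat\theta^\perp)\,
\frac{\phi(\hat\theta,v)\phi(v',n)}{\phi(\hat\theta,\hat\theta)}\,
\frac{E(z,p)N(z,p)}{E(x,p)N(x,p)} .
\]
By \eqref{eq:wbounds}, $\|g\|_{\mC^1}\le C(b^2+b^3)$. It is thus enough to show
that $|I|\le C\|g\|_{\mC^1}\lambda^{-1/2}$ with $\lambda:=\omega|x-z|$, and we may
assume $\lambda>1$.

We have $S'=(\hat\theta-n)\cdot p'$ and $p'=|p'|\nu_p^\perp$. The unit vectors
$\hat\theta$ and $n$ have positive components along $\nu_p$, so they are not
opposite. Writing $n$ in the basis $(\hat\theta,\hat\theta^\perp)$, one checks that
\[
\hat\theta-n=-\frac{n\cdot\hat\theta^\perp}{1+n\cdot\hat\theta}\,(\hat\theta+n)^\perp .
\]
Rotate the axes so that $x-z=|x-z|(1,0)$. Since $p-x$ is parallel to $\hat\theta$,
we have $-|p-z|\,n\cdot\hat\theta^\perp=(z-x)\cdot\hat\theta^\perp=|x-z|\sin\theta$.
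Therefore
\begin{equation}\label{eq:Sprime}
\omega S'(\theta)=\lambda\,q(\theta)\sin\theta,\qquad
q:=\frac{|p'|\,(\hat\theta+n)\cdot\nu_p}{|p-z|\,(1+n\cdot\hat\theta)}.
\end{equation}
The function $q$ is smooth and positive on the compact set of all
$(x,z,\hat\theta)\in Y\times Y\times\Sone$, including $x=z$. Hence
$\|g/q\|_{\mC^1}\le C\|g\|_{\mC^1}$.

Let $\delta=\lambda^{-1/2}$. The set $|\sin\theta|<\delta$ has length at most
$2\pi\delta$. On the two remaining arcs, \eqref{eq:Sprime} gives
$e^{i\omega S}g=(e^{i\omega S})'\,g/(i\lambda q\sin\theta)$, and we integrate by
parts. Since $\int_{|\sin\theta|\ge\delta}\sin^{-2}\theta\,d\theta\le4/\delta$, we
obtain
\[
|I|\le C\|g\|_{\mC^1}\Big(\delta+\frac1{\lambda\delta}
+\frac1\lambda\int_{|\sin\theta|\ge\delta}\frac{d\theta}{\sin^2\theta}\Big)
\le C\|g\|_{\mC^1}\lambda^{-1/2}.
\]
This proves proposition \ref{prop:beta}, and with it theorem \ref{thm:main}. \qed

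\end{document}
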